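\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lam}{\lambda}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\y}{\mathbf{y}}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Sobriety and Smyth completeness via sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Li and Zhang that the sober metric approach spaces are those generated by Smyth complete metrics. The point representing an approach prime is found as the limit of one greedily chosen sequence.
\end{abstract}
\begin{keyword}
Metric space \sep Smyth completeness \sep approach prime \sep flat weight \sep sober approach space
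\MSC[2020] 18B35 \sep 54B30 \sep 54E99
\end{keyword}
\end{frontmatter}

\section{Introduction}

In an approach space, a notion due to Lowen \cite{RL89,RL97}, the closure operator of a topological space is replaced by a distance from points to sets. Every metric space $(X,d)$ generates such a space $\Gamma(X,d)$. Metrics are meant here in the sense of Lawvere \cite{Lawvere73}, so they need not be symmetric, separated or finite.

Banaschewski, Lowen and Van Olmen \cite{BRC} defined sobriety for approach spaces and showed that for a classical metric it amounts to completeness. Li and Zhang \cite[Theorem 6.8]{LZ} settled the general case: $\Gamma(X,d)$ is sober exactly when $(X,d)$ is Smyth complete, and exactly when the embedding of $(X,d)$ in its Yoneda completion is an isomorphism. The aim of this note is a simpler proof of their theorem.

The proof in \cite{LZ} obtains sobriety from Smyth completeness in four stages. An approach prime is shown to be a flat weight. By a theorem of Vickers \cite{SV2005}, it is then generated by a forward Cauchy net. This net is biCauchy, so the weight has a left adjoint. Finally, the adjoint is identified through the correspondence between Yoneda limits and weighted colimits \cite[Lemma 46]{FSW}. Yu and Zhang \cite{YZ} later extended the theorem to real-enriched categories, again working with forward Cauchy nets, Cauchy weights and colimits; see also \cite[Section 11]{Zhang24}. A related theorem characterizes Smyth completeness by sobriety of the space of formal balls \cite[Theorem 8.3.40]{Goubault}.

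Our proof needs none of these stages, and no formal balls. Its idea is best seen for a partially ordered set with no infinite ascending chain. Let $I$ be an irreducible closed set of the Alexandroff topology. For each $x\in I$, the elements of $I$ above $x$ form a non-empty open, hence dense, subset of $I$. Move strictly upwards in $I$ as long as possible. At the last point $x$ the dense subset is $\{x\}$, so $I$ is the closure of $x$. In a metric space we do the same, except that ``strictly upwards'' becomes ``to a point from which the distance back is nearly as large as possible''. The proof has three parts:

(1) If forward Cauchy sequences converge in the symmetrization, then every approach prime is representable (Proposition \ref{sequence}). This is the new argument.

(2) If every approach prime is representable, then forward Cauchy nets converge in the symmetrization (Proposition \ref{net}).

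(3) Approach primes and flat weights are the same, by subtraction from a constant (Proposition \ref{flat}). This is needed only for the clause on the Yoneda completion.

No result is quoted in the proofs, but several ideas are borrowed. The test function $r\ominus d(x,-)$ in (1) comes from \cite[Lemma 5.3]{LZ}, and the nearly extremal choice is the device used to prove the principles of Brezis--Browder \cite{BB} and Ekeland \cite{Ekeland}. Part (2) uses the same weight as \cite[Lemmas 5.1 and 5.3]{LZ}, with a shorter verification; compare \cite[Theorem 3.10]{LZZ}. Part (3) adapts the observation of Lai, Zhang and Zhang \cite{LZZ} that flat and irreducible ideals agree over quantales with double negation. The proof also shows that Smyth completeness can be tested on sequences. No novelty is claimed for this fact: K\"unzi and Schellekens \cite{KS2002} already characterized Smyth completability by sequences.

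\section{Metric spaces, weights, and approach spaces}

For $a,b\in[0,\infty]$, let $b\ominus a$ be the least $t\in[0,\infty]$ with $b\leq a+t$. Functions into $[0,\infty]$ are ordered pointwise, and $\inf\emptyset=\infty$.

A \emph{metric} on a set $X$ is a map $d:X\times X\to[0,\infty]$ that vanishes on the diagonal and satisfies $d(x,z)\leq d(x,y)+d(y,z)$. It is \emph{separated} if $d(x,y)=d(y,x)=0$ forces $x=y$. A net $\{x_\lam\}$ is \emph{forward Cauchy} if
\[\inf_\lam\sup_{\nu\geq\mu\geq\lam}d(x_\mu,x_\nu)=0.\]
It \emph{converges to $a$ in the symmetrization} if $d(x_\lam,a)\to0$ and $d(a,x_\lam)\to0$.

\begin{defn}(\cite{Goubault,KS2002})
A Smyth complete metric space is a separated one in which every forward Cauchy net has a limit in the symmetrization.
\end{defn}

A function $\phi:X\to[0,\infty]$ is a \emph{weight} if $\phi(x)\leq d(x,y)+\phi(y)$ for all $x,y$. A function $\psi:X\to[0,\infty]$ is a \emph{coweight} if $\psi(y)\leq\psi(x)+d(x,y)$ for all $x,y$. For $A\subseteq X$, put $d(x,A)=\inf_{y\in A}d(x,y)$. We use three elementary facts.
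\begin{enumerate}
\item[(W1)] Constants, the functions $d(-,A)$, and the minimum of two weights are weights. The functions $d(a,-)$ are coweights.
\item[(W2)] For $c\in[0,\infty)$, the operation $c\ominus(-)$ takes coweights to weights and weights to coweights.
\item[(W3)] $d(-,a)=d(-,b)$ if and only if $d(a,b)=d(b,a)=0$.
\end{enumerate}
Facts (W1) and (W3) are immediate from the definitions and the triangle inequality. For (W2), a coweight $\psi$ satisfies
\[c\leq\psi(y)+(c\ominus\psi(y))\leq\psi(x)+d(x,y)+(c\ominus\psi(y)),\]
so $c\ominus\psi(x)\leq d(x,y)+(c\ominus\psi(y))$. The other half follows by reversing $d$. A weight of the form $d(-,a)$ is called \emph{representable}.

The \emph{metric approach space} $\Gamma(X,d)$ is the set $X$ with the approach distance $(x,A)\mapsto d(x,A)$. Its \emph{regular functions} \cite{RL97} are the maps $\phi:X\to[0,\infty]$ with $\phi(x)\leq d(x,A)+\sup\phi(A)$ for all $x$ and $A$. These are just the weights: take $A=\{y\}$ in one direction, and the infimum over $y\in A$ in the other. So the definition of sobriety reads as follows for $\Gamma(X,d)$.

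\begin{defn}(\cite{BRC})
An approach prime of $\Gamma(X,d)$ is a weight $\phi$ such that
\begin{enumerate}
\item[(P1)] $\inf_{x\in X}\phi(x)=0$;
\item[(P2)] whenever weights $\xi_1,\xi_2$ satisfy $\min\{\xi_1,\xi_2\}\leq\phi$, we have $\xi_1\leq\phi$ or $\xi_2\leq\phi$.
\end{enumerate}
The space $\Gamma(X,d)$ is sober if every approach prime equals $d(-,a)$ for exactly one $a\in X$.
\end{defn}

\section{Approach primes of metric approach spaces}

We begin with a metric version of the density of non-empty open subsets of an irreducible space.

\begin{lem}\label{dense}
Let $\phi$ be an approach prime of $\Gamma(X,d)$, let $\phi(x)<r<\infty$, and put
\[A=\{y\in X\mid d(x,y)<r,\ \phi(y)<r/2\}.\]
Then $d(-,A)\leq\phi$. In particular $d(x,A)<\infty$, so $A$ is not empty.
\end{lem}

\begin{proof}
Consider the three weights
\[r\ominus d(x,-),\qquad r/2,\qquad d(-,A).\]
At each point $y$, one of them is at most $\phi(y)$: the first if $d(x,y)\geq r$, the second if $\phi(y)\geq r/2$, and the third if $y\in A$. By (P2), applied twice, one of them is at most $\phi$ everywhere. It is not the first, since $\phi(x)<r$. It is not the second, by (P1). So it is the third.
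\end{proof}

\begin{prop}\label{sequence}
If every forward Cauchy sequence in $(X,d)$ converges in the symmetrization, then every approach prime $\phi$ of $\Gamma(X,d)$ is representable.
\end{prop}

\begin{proof}
Pick $x_0$ with $\phi(x_0)<1$. Given $x_n$ with $\phi(x_n)<2^{-n}$, let $A_n$ be the non-empty set of Lemma \ref{dense} for $x=x_n$ and $r=2^{-n}$. Put $s_n=\sup_{y\in A_n}d(y,x_n)\in[0,\infty]$, and choose $x_{n+1}\in A_n$ with
\begin{equation}\label{greedy}
d(x_{n+1},x_n)\geq\min\{1,s_n/2\}.
\end{equation}
Then $\phi(x_{n+1})<2^{-n-1}$, so the recursion continues.

Since $d(x_n,x_{n+1})<2^{-n}$, the sequence is forward Cauchy. Let $a$ be a limit of it in the symmetrization. Then $d(x_{n+1},x_n)\leq d(x_{n+1},a)+d(a,x_n)\to0$, so $s_n\to0$ by (\ref{greedy}). For each $z\in X$, the weight inequality, the triangle inequality and Lemma \ref{dense} give
\begin{align*}
\phi(z)&\leq d(z,x_n)+\phi(x_n)\leq d(z,a)+d(a,x_n)+2^{-n},\\
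d(z,a)&\leq d(z,A_n)+s_n+d(x_n,a)\leq\phi(z)+s_n+d(x_n,a).
\end{align*}
Letting $n\to\infty$, we obtain $\phi(z)=d(z,a)$.
\end{proof}

The converse holds for arbitrary nets.

\begin{prop}\label{net}
If every approach prime of $\Gamma(X,d)$ is representable, then every forward Cauchy net $\{x_\lam\}$ in $(X,d)$ converges in the symmetrization.
\end{prop}

\begin{proof}
By the triangle inequality, $\phi(x)=\limsup_\lam d(x,x_\lam)$ defines a weight. Since the net is forward Cauchy,
\[\phi(x_\mu)\leq\sup_{\nu\geq\mu}d(x_\mu,x_\nu)\to0,\]
which gives (P1). Let $\xi_1,\xi_2$ be weights with $\min\{\xi_1,\xi_2\}\leq\phi$. As the index set is directed, there is an $i$ such that $\xi_i(x_\lam)\leq\phi(x_\lam)$ for a cofinal set of $\lam$. For these $\lam$ and all $x\in X$,
\[\xi_i(x)\leq d(x,x_\lam)+\phi(x_\lam).\]
The limit superior of the right side over the whole net is $\phi(x)$. Hence $\xi_i\leq\phi$, which gives (P2).

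Therefore $\phi=d(-,a)$ for some $a\in X$. Then $d(x_\lam,a)=\phi(x_\lam)\to0$ and $\limsup_\lam d(a,x_\lam)=\phi(a)=0$.
\end{proof}

\section{Flat weights and the Yoneda completion}

For a weight $\phi$ and a coweight $\psi$, write $\phi\otimes\psi=\inf_{x\in X}(\phi(x)+\psi(x))$.

\begin{defn}(\cite{SV2005})
A weight $\phi$ is flat if it satisfies (P1) and, for all coweights $\psi_1,\psi_2$,
\begin{equation}\label{flatness}
\phi\otimes\max\{\psi_1,\psi_2\}=\max\{\phi\otimes\psi_1,\phi\otimes\psi_2\}.
\end{equation}
\end{defn}

\begin{prop}\label{flat}
A weight $\phi$ of $(X,d)$ is flat if and only if it is an approach prime of $\Gamma(X,d)$.
\end{prop}

\begin{proof}
The inequality $\geq$ in (\ref{flatness}) always holds. So (\ref{flatness}) says that for each $c\in[0,\infty)$, if $c\leq\phi\otimes\max\{\psi_1,\psi_2\}$ then $c\leq\phi\otimes\psi_i$ for some $i$. Now
\[c\leq\phi\otimes\psi\iff c\ominus\psi\leq\phi,\qquad
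c\ominus\max\{\psi_1,\psi_2\}=\min\{c\ominus\psi_1,c\ominus\psi_2\}.\]
Hence (\ref{flatness}) holds for all coweights if and only if (P2) holds for all pairs of the form $c\ominus\psi_1$, $c\ominus\psi_2$. By (W2), these are exactly the pairs of bounded weights, because $\xi=c\ominus(c\ominus\xi)$ whenever $\xi\leq c$.

Finally, it suffices to test (P2) on bounded weights. Indeed, suppose that $\min\{\xi_1,\xi_2\}\leq\phi$ while $\phi(z_i)<\xi_i(z_i)$ for $i=1,2$. Then the same is true of the bounded weights $\min\{\xi_i,c\}$, for any finite $c>\max\{\phi(z_1),\phi(z_2)\}$.
\end{proof}

The \emph{Yoneda completion} of $(X,d)$ is the set $\CF X$ of flat weights with the metric
\[\overline d(\phi,\xi)=\sup_{x\in X}(\xi(x)\ominus\phi(x));\]
see \cite{LZ,SV2005}. Representable weights are flat, since $d(a,a)=0$ and $d(-,a)\otimes\psi=\psi(a)$. So there is a map
\[\y_X:(X,d)\to(\CF X,\overline d),\qquad \y_X(a)=d(-,a).\]
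It preserves distances, because $d(x,b)\ominus d(x,a)\leq d(a,b)$ with equality at $x=a$. Thus $\y_X$ is an isomorphism precisely when it is bijective.

\section{Sobriety of metric approach spaces}

We can now assemble the theorem. Conditions (1)--(3) are those of Li and Zhang.

\begin{thm}[{\cite[Theorem 6.8]{LZ}}]\label{main}
For every metric space $(X,d)$, these conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $\Gamma(X,d)$ is sober.
\item[\rm(2)] $(X,d)$ is Smyth complete.
\item[\rm(3)] $\y_X:(X,d)\to(\CF X,\overline d)$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Each $d(-,a)$ is an approach prime: it vanishes at $a$, and a weight $\xi$ satisfies $\xi\leq d(-,a)$ if and only if $\xi(a)=0$. So, by (W3), condition (1) says that $(X,d)$ is separated and every approach prime is representable.

$(1)\Rightarrow(2)$ Apply Proposition \ref{net}.

$(2)\Rightarrow(1)$ Apply Proposition \ref{sequence}.

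$(1)\Leftrightarrow(3)$ Condition (1) says that $a\mapsto d(-,a)$ is a bijection from $X$ onto the set of approach primes. By Proposition \ref{flat}, this set is $\CF X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRC} B. Banaschewski, R. Lowen, C. Van Olmen, Sober approach spaces, Topology and its Applications 153 (2006) 3059--3070.

\bibitem{BB} H. Brezis, F.E. Browder, A general principle on ordered sets in nonlinear functional analysis, Advances in Mathematics 21 (1976) 355--364.

\bibitem{Ekeland} I. Ekeland, Nonconvex minimization problems, Bulletin of the American Mathematical Society (N.S.) 1 (1979) 443--474.

\bibitem{FSW} R.C. Flagg, P. S\"underhauf, K.R. Wagner, A logical approach to quantitative domain theory, Topology Atlas Preprint 23, 1996.

\bibitem{Goubault} J. Goubault-Larrecq, Non-Hausdorff Topology and Domain Theory, Cambridge University Press, 2013.

\bibitem{KS2002} H.P. K\"unzi, M.P. Schellekens, On the Yoneda completion of a quasi-metric space, Theoretical Computer Science 278 (2002) 159--194.

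\bibitem{LZZ} H. Lai, D. Zhang, G. Zhang, A comparative study of ideals in fuzzy orders, Fuzzy Sets and Systems 382 (2020) 1--28. Numbering as in arXiv:1704.05172.

\bibitem{Lawvere73} F.W. Lawvere, Metric spaces, generalized logic, and closed categories, Rendiconti del Seminario Matematico e Fisico di Milano 43 (1973) 135--166.

\bibitem{LZ} W. Li, D. Zhang, Sober metric approach spaces, Topology and its Applications 233 (2018) 67--88. Numbering as in arXiv:1607.03208.

\bibitem{RL89} R. Lowen, Approach spaces: a common supercategory of TOP and MET, Mathematische Nachrichten 141 (1989) 183--226.

\bibitem{RL97} R. Lowen, Approach Spaces: the Missing Link in the Topology-Uniformity-Metric Triad, Oxford University Press, 1997.

\bibitem{SV2005} S. Vickers, Localic completion of generalized metric spaces I, Theory and Applications of Categories 14 (2005) 328--356.

\bibitem{YZ} J. Yu, D. Zhang, Smyth complete real-enriched categories, arXiv:2311.18191.

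\bibitem{Zhang24} D. Zhang, Introductory notes on real-enriched categories, arXiv:2403.09716.

\end{thebibliography}

\end{document}
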